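# Existence and Instability of Hybrid Stars within $f(Q)$ Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** This study treats static hybrid stars in nonlinear $f(Q)$ gravity with the affine connection as a dynamical field. For $f=Q+aQ^2$, we prove that a quark core with a baryonic envelope gives a regular, asymptotically flat solution of all the field equations. For each central pressure, this holds for every $a<0$ and all sufficiently small $a>0$. We then allow any analytic $f=Q+aQ^n+\dots$ with $a\ne0$, $n\ge2$, and any regular static star, isotropic or not. Its exterior is never Schwarzschild. Far from the star, the characteristics of its radial perturbations approach
$$(k^2/\omega^2-1)^2=10-8n ,$$
so they are complex whatever the coupling, mass or equation of state. We prove that the perturbations grow at unbounded rates and that some smooth initial data have no evolution. No regular static star is therefore linearly stable in these theories.

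## I. Introduction

General relativity (GR) describes gravity accurately on many scales, but cosmic acceleration has prompted a search for alternatives. One of them is $f(Q)$ gravity [1], built from the nonmetricity scalar $Q$ of a flat, torsion-free connection. Compact stars test such a theory in strong fields, and a minimal requirement is that it admit stable stars.

Bhar et al. [2] modeled a hybrid star in $f=Q+aQ^2$ with a Krori–Barua interior, a prescribed connection and a Schwarzschild exterior. They inferred stability from plots of the fluid sound speeds for five values of $a$. Sharif and Ajmal [3] also reported stable hybrid stars. De Araujo and Fortes [4] computed equilibrium sequences in the quadratic theory and left their stability open.

The connection, however, has its own field equation. De and Loo [5] showed that the commonly prescribed connection generally violates it. D'Ambrosio et al. [6] classified the stationary spherical connections and identified a branch that reproduces $f(T)$ gravity, whose stars Ilijić and Sossich [7] studied numerically. Dimakis et al. [8] solved the connection equation inside a star and joined the result to a different connection outside. Heisenberg and Pastor-Marcos [9] kept the connection dynamical. Their analysis suggested that stars with regular series expansions reduce to those of GR, and they left the construction of complete models open.

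Ghosts and strong coupling have been found on cosmological backgrounds by Gomes et al. [10] and Heisenberg et al. [11]. We know of no corresponding perturbation analysis for a star.

Motivated by these questions, we prove that regular hybrid stars exist, that every regular static star differs from its GR counterpart, and that all of them are linearly unstable. Section II gives the field equations, and Section III treats the interior. The hybrid star is constructed in Section IV, and the exterior is determined in Section V. Section VI derives the perturbation equations, Section VII proves the instability, and Section VIII discusses the scope of the results.

## II. $f(Q)$ gravity and its field equations

We use signature $(-+++)$, $\kappa=8\pi$, and
$$S=\frac1{2\kappa}\int f(Q)\sqrt{-g}\,d^4x+S_m ,\tag{1}$$
with matter coupled only to the metric. Let $\Delta^\alpha{}_{\mu\nu}$ be the Levi-Civita connection minus the flat connection $\Gamma^\alpha{}_{\mu\nu}$. Let $\nabla$ and $\mathcal R$ be the Levi-Civita derivative and scalar curvature. Then
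$$\begin{aligned}
Q&=g^{\mu\nu}(\Delta^\alpha{}_{\beta\mu}\Delta^\beta{}_{\alpha\nu}-\Delta^\alpha{}_{\alpha\beta}\Delta^\beta{}_{\mu\nu})=\mathcal R-\nabla_\mu\mathcal B^\mu,\\
\mathcal B^\mu&=g^{\alpha\beta}\Delta^\mu{}_{\alpha\beta}-g^{\mu\alpha}\Delta^\beta{}_{\alpha\beta}.
\end{aligned}\tag{2}$$
Throughout, $f$ is real analytic on an open interval containing $0$ and the values of $Q$, and
$$f(Q)=Q+aQ^n+O(Q^{n+1}),\qquad a\neq0,\quad n\ge2 .\tag{3}$$

Put $\phi=f_Q$ and $V=\phi Q-f$. The field equations follow from the density $\sqrt{-g}\,(\phi\mathcal R+\mathcal B^\mu\partial_\mu\phi-V)$, varied at fixed $\phi$ and $V$. Where $f_{QQ}\ne0$, one may regard $V$ as a function of $\phi$, with $V_\phi=Q$, and vary $\phi$ as well [12]. The metric equation is
$$\phi G_{\mu\nu}+\tfrac12Vg_{\mu\nu}+\big(\Delta^\lambda{}_{\mu\nu}-\delta^\lambda_{(\mu}\Delta^\beta{}_{\nu)\beta}-\tfrac12g_{\mu\nu}\mathcal B^\lambda\big)\partial_\lambda\phi=\kappa T_{\mu\nu}.\tag{4}$$
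The connection equation comes from varying the affine coordinates $\xi^\mu$, in which $\Gamma=0$.

We now impose spherical symmetry and keep the time dependence:
$$ds^2=-N^2dt^2+\frac{dr^2}{b^2}+r^2d\Omega^2,\qquad \xi^0=\tau(t,r),\qquad \xi^i=\xi(t,r)\,\hat n^i .\tag{5}$$
Here $\hat n$ is the unit radial vector. A prime denotes $\partial_r$, and
$$x=1-b,\qquad y=rbN'/N .$$
Write the two-dimensional part of the metric as $h=-\mathcal N^2d\tau^2+L^2(d\xi+\beta\,d\tau)^2$. Its orthonormal frame $E_0=(\partial_\tau-\beta\partial_\xi)/\mathcal N$, $E_1=\partial_\xi/L$ is a boost of $e_0=\partial_t/N$, $e_1=b\,\partial_r$, say $E_1=\sinh\chi\,e_0+\cosh\chi\,e_1$. Define
$$w=rE_1(\ln\xi)=\frac r{\xi L},\qquad v=-rE_0(\ln\xi)=\frac{r\beta}{\mathcal N\xi},\qquad u=\frac{(w-1)^2}{w}.\tag{6}$$

In affine coordinates $\mathcal B^\mu=-\Box\xi^\mu-\nabla^\mu\ln\sqrt{-g}$, with $\sqrt{-g}=\mathcal NLr^2/\xi^2$. Since $\Box\hat n^i=-2\hat n^i/r^2$, we get
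$$\mathcal B=\mathcal B_h-4\nabla\ln r+\frac2r\big[vE_0+(2+u)E_1\big].\tag{7}$$
The two-dimensional part has components $-(\mathcal NL)^{-2}\partial_B(\mathcal N^2L^2h^{AB})$. Writing $\mathrm{div}$ for the divergence of $h$, this is
$$\mathcal B_h=2(\mathrm{div}E_0)E_0-2(\mathrm{div}E_1)E_1+\frac L{\mathcal N}\big[E_1(\beta)E_0-E_0(\beta)E_1\big].\tag{8}$$

The first two terms of (8) equal $\mathcal B_e+2[e_1(\chi)e_0-e_0(\chi)e_1]$, where $\mathcal B_e=2(\mathrm{div}\,e_0)e_0-2(\mathrm{div}\,e_1)e_1$. The curvature is $\mathcal R=\mathrm{div}\,\mathcal B_e-4\Box_hr/r+2(1-b^2)/r^2$, so
$$\mathcal R-\nabla\cdot\Big(\mathcal B_e-4\nabla\ln r+\frac4re_1\Big)=\frac{2x(x-2y)}{r^2}=:T .\tag{9}$$
With $\{A,B\}=A_tB'-A'B_t$, the reduced Lagrangian is therefore, up to total derivatives,
$$\mathcal L=N(4\mu'+H)+2r^2\{\phi,\chi\}+\frac{r^2L}{\mathcal N}\{\phi,\beta\}+\frac{2Nr}b\big[vE_0(\phi)+(2+u)E_1(\phi)-2e_1(\phi)\big],\tag{10}$$
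where
$$\mu=r\phi x,\qquad H(r,\mu,\phi)=\frac{2\mu^2/(r^2\phi)-r^2V}{1-\mu/(r\phi)} .\tag{11}$$

The gauge (5) hides two metric equations. We take the $tr$ equation directly from (4). The angular equation follows from the others by the radial Bianchi identity and the conservation of $T_{\mu\nu}$.

## III. Interior Spacetime

By a **regular static star** we mean a solution on $\mathbb R\times\mathbb R^3$ with the following properties.

- **(R1)** The metric and the connection are invariant under rotations, time translations and $t\to-t$. The connection is smooth, and the metric is smooth at the center.
- **(R2)** The functions $N>0$, $N'$, $b$, $w$ and $Q$ are continuous and piecewise smooth.
- **(R3)** We have $0<b<1$ for $r>0$, the radial pressure obeys $p_r\ge0$, and there is no matter beyond some radius $R$.
- **(R4)** As $r\to\infty$, $N\to1$, $b\to1$ and $Q\to0$.

Density jumps and anisotropy are allowed. The bounds on $b$ say that the mass function $m=r(1-b^2)/2$ is positive and that there is no horizon.

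Condition (R1) fixes the form of the connection. Spacetime is simply connected, so the functions $\xi^\mu$ exist globally and each symmetry acts on them affinely. Place their origin at the center at $t=0$, so that rotations and time reflection act linearly. The generator of time translations commutes with rotations, and hence has the form $(1+c_1\xi^0)\partial_0+c_2\xi^i\partial_i$. It is odd under time reflection, so $c_1=c_2=0$. Thus $\tau=t$ and $\xi=\xi(r)$ with $\xi'>0$. In particular $w=rb\,\xi'/\xi>0$ and $u\geq0$.

Now $\chi=\beta=v=0$, and $\mathcal L=N(4\mu'+H)+2Nru\phi'$. Equations (2), (7) and (9) give
$$Q=T-\frac{2b}{Nr^2}(Nru)' .\tag{12}$$
Variation of $\xi$ shows that $Nr^2b\,\phi'(1-w^{-2})$ is constant. This constant vanishes at the center, so the connection equation is
$$(w-1)\,\phi'=0 .\tag{13}$$
The term containing $u$ then drops out of the metric equations, which become
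$$4b\mu'=r^2(2\kappa\rho+V)-2\phi x^2,\tag{14}$$
$$4\phi by=2\phi(1-b^2)+r^2(2\kappa p_r-V).\tag{15}$$
Eliminating $y$ between (9) and (15), we obtain
$$\phi bT=-\frac{2\phi x^2}{r^2}-x(2\kappa p_r-V).\tag{16}$$

The choice $\xi=r$ gives $w=b$ and $Q=(b^2-1)[\ln(N^2/b^2)]'/r$. This is the scalar of Refs. [2, 4], so our sign of $a$ agrees with theirs. For this choice, (13) requires constant $Q$, in line with Ref. [5]. The Krori–Barua metric $N^2=e^{Br^2+C}$, $b^{-2}=e^{Ar^2}$ has $Q=2(A+B)(e^{-Ar^2}-1)$. The model of Ref. [2] therefore violates the connection equation.

## IV. Model of the Hybrid Star

In this section $f=Q+aQ^2$ and the pressure $p$ is isotropic. Fix a central pressure $p_c>0$. Let $\rho(p)\ge\rho_0>0$ be nondecreasing on $[0,p_c]$ and consist of finitely many pieces, each analytic up to its endpoints. An example is a baryonic envelope around an MIT bag core,
$$\rho=\rho_0+p/c_s^2\quad(p<p_1),\qquad \rho=3p+4B_g\quad(p>p_1),\tag{17}$$
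with a density jump at the transition pressure $p_1$.

We solve (13) by $w=1$, the $f(T)$ branch of Ref. [6]. The $\xi^i$ are then isotropic Cartesian coordinates, and $Q=T$. The $tr$ and $\tau$ equations hold by time reflection. It remains to solve (14)–(16) and
$$p'=-\frac{(\rho+p)\,y}{rb}.\tag{18}$$
Put $s=\mu/r=\phi x$ and $q=aQ$, so that $\phi=1+2q$ and $V=q^2/a$. Equation (16) takes the two equivalent forms
$$q(\phi b-xq)=-2ax\Big(\frac{\phi x}{r^2}+\kappa p\Big),\tag{19}$$
$$4q^3+(4-3s)q^2+(1-s)q=-2as\Big(\frac s{r^2}+\kappa p\Big).\tag{20}$$

*The center.* Set $\mu=r^3\hat\mu$. The root of (20) near zero is $r^2$ times an analytic function of $(r^2,\hat\mu,p,a)$. Hence
$$r\hat\mu'=-3\hat\mu+\tfrac12\kappa\rho(p)+O(r^2),\qquad rp'=O(r^2),$$
with analytic remainders. We use the Briot–Bouquet theorem [13]: an analytic system $z\,dY/dz=\mathcal F(z,Y)$ with $\mathcal F(0,Y_0)=0$ has a unique analytic solution through $Y_0$ if $\partial_Y\mathcal F(0,Y_0)$ has no positive integer eigenvalue. For $z=r^2$ our eigenvalues are $-3/2$ and $0$.

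There is thus a solution with $p(0)=p_c$ and $\hat\mu(0)=\kappa\rho(p_c)/6$, analytic in $r^2$ and in the parameter $a$. The functions $N$ and $\xi/r=\exp\int_0^r(b^{-1}-1)\,dr/r$ are also analytic in $r^2$. Both the metric and the connection are therefore regular at the center.

*Continuation for $a<0$.* For $s>0$ and $p\ge0$, the coefficients of the cubic equation (20) change sign exactly once. By Descartes' rule it has one positive root, which is simple and tends to zero with $s$. Equation (19) then gives $\phi b>xq>0$, so $0<b<1$. Since $V\le0$, Eq. (15) gives $y\ge x>0$, and the pressure decreases strictly.

Inside the matter $\mu$ stays positive, because (14) gives $\mu'>0$ at $\mu=0$. Equation (19) also gives
$$q\ge\frac{2|a|x^2}{r^2},\qquad b>\frac{xq}{1+2q}.$$
Applied where $x\ge1/2$, these inequalities bound $b$ away from zero on bounded intervals of $r$. Since $\mu'\le\kappa\rho r^2/(2b)$, the solution continues as long as $p>0$. At a density jump we keep $\mu$, $p$ and $N$ continuous. Then $q$, $b$ and $y$ are continuous too, because (15) and (20) do not contain $\rho$.

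*Finite radius.* Suppose $p>0$ for all $r$. Where $x\le1/2$, the left side of (19) is at least $q(1+q)/2$. For large $r$ it follows that $q\le Cx$ and $x\le s\le Cx$ there, with $C$ constant. Equation (14) then supplies an $s_0>0$ such that $\mu'\ge\kappa\rho_0r^2/4$ whenever $s\le s_0$ and $r$ is large.

Since $rs'=\mu'-s$, eventually $s\ge s_0$. Hence $x$ and $y$ are eventually bounded below by a positive constant, and $\int y\,dr/(rb)$ diverges. By (18) this integral is at most $p_c/\rho_0$, a contradiction. The pressure therefore vanishes at a finite radius $R$.

*The vacuum region.* For $r>R$, Eq. (14) gives $\mu'<0$. Since $\mu=0$ is itself a solution, $0<\mu\le\mu(R)$ for all $r>R$. Thus $x,y=O(r^{-1})$ and $Q=O(r^{-4})$. The lapse has a positive limit, which we normalize to one.

*Small $a>0$.* At $a=0$ we have the GR equations. Buchdahl's bound $2m/r\le8/9$ for nonincreasing density [14], together with $m\ge4\pi\rho_0r^3/3$, gives a star of finite radius with $s\le2/3$. Along this solution $q=0$ is a simple root of (20), and $p'\ne0$ at each interface and at the surface.

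The solution therefore depends continuously on $a$ up to any fixed large radius. Beyond that radius, (14) and (20) give $|(1/\mu)'|\le C/r^2$, uniformly for small $a$ and bounded $\mu$. This keeps $\mu$ positive and bounded out to infinity. We have proved:

**Result 1.** *For each such equation of state and each $p_c>0$ there is an $a_0>0$ such that $f=Q+aQ^2$ has a regular static star with central pressure $p_c$ for every $a\in(-\infty,a_0)$.*

## V. Boundary Conditions and the Exterior

We return to a general $f$ of the form (3) and an arbitrary regular static star. We no longer assume $w=1$. By (13) and the analyticity of $f$, the scalar $Q$ is constant on each maximal interval where $w\ne1$. At a finite endpoint of such an interval, including $r=0$, we have $Nru=0$.

Suppose that $Q=0$ on an interval. There $\phi=1$ and $V=0$, so (12) and (16) give
$$(Nru)'=-\frac{Nx(x+\kappa p_rr^2)}{b^2}<0 .\tag{21}$$
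Because $u\ge0$, this interval cannot begin at a zero of $Nru$. So $Q$ cannot vanish on a ball around the center. Nor can an interval with $w\ne1$ extend to infinity, since (R4) would force $Q=0$ on it.

Next consider a bounded maximal interval with $w\neq1$, lying at large $r$, on which $Q=Q_0$. At both endpoints $u=u'=0$, so $T=Q_0$ there by (12). At any point of the closed interval where $T=Q_0$, Eq. (16) and $V=O(Q_0^2)$ give $Q_0=O(x^2/r^2)$, and hence $V=O(x^4/r^4)$. Since $\phi$ and $V$ are constant, (14) and the derivative of (16) give, at that point,
$$rx'=-x\,[1+o(1)],\qquad T'=[8+o(1)]\,\frac{x^2}{r^3}>0 .$$
Thus $T-Q_0$ has positive derivative at each of its zeros and cannot vanish at both endpoints. We conclude that $w=1$ for all sufficiently large $r$.

In that region (16) reads $\phi(\phi-s)Q-sV=-2s^2/r^2$, with $s=\mu/r\to0$. By the implicit function theorem, $Q=-2s^2r^{-2}[1+O(s)]$ is analytic in $(s,1/r)$. Equation (14) shows that $\mu$ eventually decreases, to some limit $M\ge0$. It also shows that $d\mu/d(1/r)$ is $\mu^2$ times an analytic function of $(\mu,1/r)$.

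Uniqueness for this regular equation excludes $M=0$. All the background functions are therefore convergent series in $1/r$. Up to factors $1+O(1/r)$,
$$x\simeq y\simeq\frac Mr,\qquad x-y\simeq-\frac{M^2}{2r^2},\qquad Q\simeq-\frac{2M^2}{r^4},\qquad \phi-1\simeq naQ^{n-1}.\tag{22}$$
The second relation uses $x-y=-x^2/(2b)+r^2V/(4\phi b)$, which follows from (15). Finally, the vacuum form of (14) is $4\phi m'=r^2V-4brx\phi'$. Integration gives
$$m(r)=M-naM\Big(-\frac{2M^2}{r^4}\Big)^{n-1}\big[1+O(1/r)\big].\tag{23}$$

**Result 2.** *For every $f$ of the form (3), every regular static star has $w=1$ at large $r$ and obeys (22) and (23) with $M>0$. Its exterior is not Schwarzschild, and $Q$ does not vanish identically near the center or near infinity.*

## VI. Radial Perturbations

We work in the distant vacuum region, where $w=1$, $f_{QQ}\ne0$ and $\phi'\ne0$. Perturb all the fields:
$$N\to N(1+\nu),\quad \mu\to\mu+\delta\mu,\quad \phi\to\phi+\psi,\quad \tau=t+\vartheta,\quad \xi\to\xi(1+\sigma).$$
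We use the notation
$$D=rb\,\partial_r,\quad \dot X=\frac rN\partial_tX,\quad P=D\phi,\quad \gamma=D\ln|NrP|,\quad \eta=\frac{x-y}{4x},\quad d=\frac P{4\phi b},$$
and the variables
$$U=\frac{4\,\delta\mu}{rP},\qquad \Psi=\frac{4x\psi}P,\qquad F=\Psi-U,\qquad Z=\vartheta_t-\nu,\qquad W=\delta w .$$
To first order, the definitions in Section II give
$$\frac{\delta b}b=d\,F,\quad W=D\sigma+d\,F,\quad \delta\ln\mathcal N=-Z,\quad \chi=-Nb\vartheta',\quad v=-\dot\sigma-\chi .\tag{24}$$
In particular,
$$\dot v=-\ddot\sigma+D(Z+\nu).\tag{25}$$

After integration by parts, the last three terms of (10) begin at second order:
$$\begin{aligned}
2r^2\{\phi,\chi\}&\to-4r\chi\psi_t,\\
\frac{r^2L}{\mathcal N}\{\phi,\beta\}&\to\frac{r^2v}w\Big\{\ln\frac{r^3}{\xi w\mathcal N},\phi\Big\}\to\frac{rv}b\big[P(Z-\sigma-W)_t+(1+y-3b)\psi_t\big],\\
\frac{2Nr}b[\cdots]&\to\frac{2r}b(v+2\chi)\psi_t+\frac{2NP}b(v\chi+\chi^2+W^2).
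\end{aligned}$$
On the background $H_\phi=0$ and $NH_\mu=4N'$. The first term of (10) therefore contributes $4\nu(N\delta\mu)'$ plus $N/2$ times the Hessian of $H$ on $(\delta\mu,\psi)$. The sum is
$$\begin{aligned}
\mathcal L_2=\frac{NP}b\Big[&-\dot\Psi(\dot\sigma+\eta v)+\dot\sigma(2\dot\sigma+v)+2W^2+v(\dot Z-\dot W)\\
&+\nu(D+\gamma)U+\tfrac12k_1U^2+k_2U\Psi+\tfrac12k_3\Psi^2\Big],
\end{aligned}\tag{26}$$
where
$$k_1=\frac{r^2bP}{16}H_{\mu\mu},\qquad k_2=\frac{rbP}{16x}H_{\mu\phi},\qquad k_3=\frac{bP}{16x^2}H_{\phi\phi}.\tag{27}$$
No expansion in $a$ or $M/r$ has been made.

With the weight $NP/b$, the adjoint of $D$ is $-(D+\gamma)$. Put $\Pi=4W+\dot v$. Variation of $\nu$, $U$, $\Psi$ and $\sigma$ gives, in that order,
$$(D+\gamma)U=-\dot v,\tag{28a}$$
$$D\nu=k_1U+k_2\Psi-d\,\Pi,\tag{28b}$$
$$\ddot\sigma+\eta\dot v+d\,\Pi+k_2U+k_3\Psi=0,\tag{28c}$$
$$(D+\gamma)\Pi+\dot v=(1-\eta)\ddot\Psi+\ddot Z-\ddot W-3\ddot\sigma .\tag{28d}$$
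The $tr$ component of (4) is
$$-\frac{2\phi\,\delta b_t}{rb}+\frac{3x+y}{2rb}\psi_t+\frac{\phi'}2(Z+\sigma-W)_t=0 .$$
Equivalently,
$$\partial_t\mathcal I=0,\qquad \mathcal I=Z+\sigma-W+U-\eta\Psi .\tag{29}$$
The equation for $\vartheta$, combined with (28a), is $(NrP\,\partial_t\mathcal I)'=0$. It is thus implied by (29), which also checks (26) against the covariant equation (4).

Since $\mathcal I$ is conserved at each radius, it suffices to find an instability with $\mathcal I=0$. Define
$$G=W+\eta F,\quad \epsilon=\eta+d,\quad j=k_2+k_3,\quad K=k_3+4\eta^2,$$
$$J=(1-\eta)\gamma+D\eta+k_1+2k_2+k_3 .$$
Then $Z=G-\sigma-(1-\eta)U$, and the equations become
$$D\sigma=G-\epsilon F,\tag{30a}$$
$$D(G-\sigma)=-jF-JU,\tag{30b}$$
$$(D+\gamma)U=4W-\Pi,\tag{30c}$$
$$(D+\gamma+1)\Pi=4W+\ddot F-4\ddot\sigma,\tag{30d}$$
$$\ddot\sigma+\epsilon\Pi-4\eta G+KF+jU=0 .\tag{30e}$$
Here (30a) comes from (24), and (30c), (30d), (30e) are (28a), (28d), (28c). Equation (30b) is (25) after substituting for $Z$ and using (28a)–(28c).

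We need the limits of the coefficients. From (11) and (22), $H_{\mu\mu}$ and $H_{\mu\phi}$ are $O(r^{-2})$, and $bH_{\phi\phi}=-r^2/f_{QQ}+O(r^{-2})$. Also $P=f_{QQ}DQ$ decays as $r^{4-4n}$. Hence $k_1,k_2,d=O(r^{-4})$, and
$$k_3=-\frac{r^2DQ}{16x^2}+O(r^{-4})\longrightarrow-\frac12 .$$
The coupling has cancelled from this limit. All the coefficients are convergent series in $1/r$ and may be differentiated termwise, so
$$\epsilon\simeq-\frac M{8r},\qquad \gamma\to5-4n,\qquad j,K\to-\frac12,\qquad J\to\frac92-4n .\tag{31}$$

In particular $\epsilon$, $K$ and $J$ are nonzero at large $r$. Equations (30a) and (30b) then express $F$ and $U$ through $X=(\sigma,G)^{\mathsf T}$ and $DX$, and (30e) determines $\Pi$.

Let $\equiv$ denote equality up to terms linear in $X$ and $DX$. Multiply (30d) by $\epsilon$, and use $\epsilon\ddot F=\ddot G-(D\sigma)^{\cdot\cdot}$ and $D\ddot\sigma=(D\sigma)^{\cdot\cdot}+2(b-y)\ddot\sigma$. The third derivatives cancel, and (30c), (30d) become
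$$DU\equiv\frac{\ddot\sigma}{\epsilon},\qquad K\,DF+j\,DU\equiv-\ddot G-c\,\ddot\sigma,$$
where $c=\gamma+1+2(b-y)-4\epsilon-D\ln|\epsilon|$ is bounded. Differentiating (30a) and (30b) gives $D^2\sigma\equiv-\epsilon DF$ and $D^2G\equiv-(\epsilon+j)DF-J\,DU$. We arrive at
$$D^2X=\mathsf A\ddot X+\mathsf B\,DX+\mathsf CX,\qquad
\mathsf A=\frac1K\begin{pmatrix}j+\epsilon c&\epsilon\\[3pt] \dfrac{(j+\epsilon)(j+\epsilon c)-KJ}{\epsilon}&j+\epsilon\end{pmatrix}.\tag{32}$$
The three matrices are real, analytic in $r$, and independent of $t$.

These steps are reversible. A solution of (32) determines $F$, $U$ and $\Pi$ satisfying (30). We recover $Z$ from $\mathcal I=0$, then $\nu$ from (28b), and $\vartheta$ from $\vartheta_t=Z+\nu$. Equation (30b) ensures that the resulting $\dot v$ equals $\Pi-4W$. Every solution of (32) thus gives a solution of all the linearized field equations.

## VII. Physical Analysis

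We examine stability through the characteristic speeds, the growth of exact solutions, and the initial value problem.

**1. Characteristic speeds.** From (31) and (32),
$$\operatorname{tr}\mathsf A=\frac{2j+\epsilon(1+c)}K\to2,\qquad \det\mathsf A=\frac JK\to8n-9 .$$
Beyond some radius $r_0$, the eigenvalues of $\mathsf A$ are therefore a nonreal pair $z,\bar z$, with
$$z\to z_\infty=1+i\sqrt{8n-10}.\tag{33}$$
For proper frequency $\omega$ and proper wave number $k$, the principal symbol of (32) has determinant
$$r^4(k^2-z\omega^2)(k^2-\bar z\omega^2).$$
This is positive for all real $(\omega,k)\ne(0,0)$. The evolution equations are thus elliptic in $(t,r)$. For real $k$, the characteristic roots obey
$$\frac{|\mathrm{Im}\,\omega|}{|k|}\to\left[\frac{\sqrt{8n-9}-1}{2(8n-9)}\right]^{1/2}.\tag{34}$$
In the quadratic theory $z_\infty=1+i\sqrt6$, and this ratio is about $0.34$.

**2. Unbounded growth.** Fix any time $t_0>0$ and any length $\ell>0$. Let $dr_*=dr/(Nb)$ and take $X\propto e^{\lambda t}$. The vector $Y=(X,\lambda^{-1}dX/dr_*)$ satisfies
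$$\frac{dY}{dr_*}=\left[\lambda\begin{pmatrix}0&1\\ \mathsf A&0\end{pmatrix}+\mathsf M_0+\lambda^{-1}\mathsf M_1\right]Y,$$
with smooth $\mathsf M_0,\mathsf M_1$. The leading matrix has eigenvalues $\pm\zeta$ and $\pm\bar\zeta$, where $\zeta=\sqrt z$ lies in the open first quadrant.

The unit number $\hat\lambda=i\bar\zeta_\infty/|\zeta_\infty|$ has $\mathrm{Re}\,\hat\lambda>0$, $\mathrm{Re}(\hat\lambda\zeta_\infty)=0$ and $\mathrm{Re}(\hat\lambda\bar\zeta_\infty)>0$. Rotate it slightly, and take an interval $I$ of length $\ell$ in $r_*$ sufficiently far out. We can then arrange that, throughout $I$,
$$0<\mathrm{Re}(\hat\lambda\zeta)<\min\Big\{\mathrm{Re}(\hat\lambda\bar\zeta),\ \frac{t_0}{2\ell}\mathrm{Re}\,\hat\lambda\Big\}.\tag{35}$$

Let $\lambda\to\infty$ along the ray through $\hat\lambda$. The classical theorem on linear systems with a large parameter [15] applies when the real parts of the leading eigenvalues stay distinct on a compact interval, as (35) ensures. It provides exact solutions
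$$Y=e^{\lambda t}\exp\Big(\lambda\int\zeta\,dr_*\Big)\big[Y_0(r_*)+O(|\lambda|^{-1})\big],\tag{36}$$
uniformly on $I$. Here $Y_0$ is a nowhere vanishing eigenvector for $\zeta$, and the integral starts at the inner end of $I$.

At $t=0$, each perturbed field and each of its derivatives is bounded by a power of $|\lambda|$ times $e^{t_0\mathrm{Re}\lambda/2}$. The $\sigma$ component of $Y_0$ never vanishes, because $\mathsf A_{12}\ne0$. At $t=t_0$ and for large $|\lambda|$, we therefore have
$$\Big|\frac{\delta b}b\Big|=\Big|\frac d\epsilon\,(G-D\sigma)\Big|\ge C|\lambda|\,e^{t_0\mathrm{Re}\lambda},\qquad C>0 .$$

Multiply the solutions by $e^{-3t_0\mathrm{Re}\lambda/4}$ and a suitable phase, and take real parts. Their initial data tend to zero on $I$ with all derivatives. At time $t_0$, the gauge-invariant mass perturbation $\delta m=-rb\,\delta b$ diverges at the midpoint of $I$. The ratio $\ell/t_0$ is arbitrary, so signals entering from the ends of $I$ at any fixed speed cannot account for this growth.

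**3. Data with no evolution.** Choose $X(0,r)$ smooth, nonzero and compactly supported in $r>r_0$, with $X_t(0,r)=0$ and $\mathcal I=0$. Since $\mathsf A$ is invertible, (32) determines all time derivatives at $t=0$. The reconstruction in Section VI then gives data satisfying the linearized equations to all orders in $t$, and in particular every constraint. Outside the support, these data vanish up to a reparametrization of $t$.

Suppose a smooth solution existed for $0\le t<t_0$. Equation (32) contains $\partial_t$ only through $\partial_t^2$, so the even extension of $X$ would be a $C^2$ solution for $|t|<t_0$. Solutions of linear elliptic systems with analytic coefficients are analytic [16]. Then $X(0,r)$ would be analytic and compactly supported, hence zero. This is a contradiction.

The three items establish our main result.

**Result 3.** *Let $f$ be any analytic function of the form (3). Around every regular static star, the linearized radial equations have complex characteristics in the distant exterior, with the limit (33). They have exact solutions on exterior shells whose initial data tend to zero in $C^\infty$ while the metric perturbation diverges at any prescribed positive time. They also have smooth, compactly supported data that satisfy the constraints but admit no smooth solution on any time interval.*

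## VIII. Discussion

Imposing the connection equation changes both the structure and the stability of stars in $f(Q)$ gravity. Result 1 replaces the Krori–Barua model of Ref. [2] by a solution of the complete theory, with a sharp quark–baryon interface and no surface layer.

These solutions have convergent expansions at the center and at infinity, yet differ from GR. In the quadratic theory, for example, $m(r)=M+4aM^3/r^4+\dots$. This settles the question raised in Ref. [9] for regular static stars. Since $\Gamma^r{}_{\theta\theta}=-rb/w$, the branch $w=1$ has $g_{rr}(\Gamma^r{}_{\theta\theta})^2=r^2$, which is where the denominators in Eqs. (26)–(28) of that work vanish.

The branch itself was known [6]. Result 2 shows that a regular center forces the distant exterior onto it. A model matched to an exact Schwarzschild exterior must therefore give up a field equation or one of (R1)–(R4).

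Result 3 shows that sound speeds, cracking and adiabatic indices cannot establish the stability of these stars. Those criteria concern the fluid, whereas the instability lies in the vacuum. Reducing $|a|$ does not remove it, because the limit (34) is independent of $a$. The conclusion covers quadratic, exponential, logarithmic and all other nonlinear models that are analytic at $Q=0$ with $f(0)=0$ and $f_Q(0)=1$.

Our analysis is linear and takes the action (1) at all wavelengths. In an effective theory, the cutoff would limit the growth rate. We have not treated functions that are nonanalytic at $Q=0$, connections that are singular at the center, rotating stars, or stationary connections that break time reflection. Within (3) and (R1)–(R4), no choice of matter or coupling gives a linearly stable star.

## Data availability

The work is analytical and uses no data or numerical computation.
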